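# Global asymptotics toward rarefaction waves for a compressible non-Newtonian fluid with large data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cauchy problem for a one-dimensional barotropic fluid with pressure $\rho^\gamma$, $\gamma>1$, whose viscous stress grows like the $p$-th power of the velocity gradient. The far field states are joined by rarefaction waves. Neither the waves nor the initial perturbation are assumed small. For $p\ge 2\gamma/(3\gamma-1)$ we prove that a unique global strong solution exists and converges uniformly to the rarefaction waves. This range contains all dilatant fluids, and all pseudo-plastic ones down to and including the exponent at which the energy is scale invariant. For every smaller $p>0$ we construct a global weak solution which becomes regular after a finite time and tends to the same waves.

## 1. Introduction

We consider the equations of a compressible fluid with nonlinear viscosity,

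$$
\begin{cases}
\partial_t\rho+\partial_x(\rho u)=0,\\
\partial_t(\rho u)+\partial_x\big(\rho u^2+P(\rho)-\sigma(\partial_xu)\big)=0 & (t>0,\ x\in\mathbb R),\\
(\rho,u)(0,x)=(\rho_0,u_0)(x),\qquad \lim_{x\to\pm\infty}(\rho,u)(t,x)=(\rho_\pm,u_\pm).
\end{cases}\tag{1.1}
$$

Here $\rho$ is the density, $u$ the velocity, $P(\rho)=\rho^\gamma$ with $\gamma>1$ the pressure, and $\rho_\pm>0$. We call $\tau:=\sigma(\partial_xu)-P(\rho)$ the total stress. With $\langle e\rangle=(1+e^2)^{1/2}$, the viscous stress $\sigma\in C^2(\mathbb R)$ is assumed to satisfy, for some $p>0$,

$$
\sigma(0)=0,\qquad C^{-1}\langle e\rangle^{p-1}\le\sigma'(e)\le C\langle e\rangle^{p-1}\quad(e\in\mathbb R).\tag{1.2}
$$

This is the class treated by Matsumura–Yoshida [15] for the scalar conservation law. The standard example is the Carreau law

$$
\sigma(e)=\mu\langle e\rangle^{p-1}e,\qquad\mu>0,\tag{1.3}
$$

which is dilatant for $p>1$ and pseudo-plastic for $p<1$. If a positive viscosity at infinite shear is added to a pseudo-plastic law, (1.2) holds with $p=1$.

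Let $\mathsf c=P'(\rho)^{1/2}$ be the sound speed. We assume

$$
\frac{2}{\gamma-1}|\mathsf c_+-\mathsf c_-|\le u_+-u_-<\frac{2}{\gamma-1}(\mathsf c_++\mathsf c_-).\tag{1.4}
$$

This says exactly that the Euler equations with the Riemann data $(\rho_0^{\rm R},u_0^{\rm R})=(\rho_\pm,u_\pm)$ for $\pm x>0$ have a solution $(\rho^{\rm R},u^{\rm R})(x/t)$ made of a 1-rarefaction and a 2-rarefaction, without vacuum. Either wave may be absent, so constant states are included. The initial data satisfy

$$
\inf\rho_0>0,\qquad \rho_0-\rho_0^{\rm R},\ u_0-u_0^{\rm R},\ \partial_x\rho_0\in L^2,\qquad\partial_xu_0\in H^1.\tag{1.5}
$$

A *strong solution* is one for which, on every compact time interval, (1.5) holds uniformly in time and $\partial_x\tau\in L^2_tH^1_x$. Put

$$
p_*:=\frac{2\gamma}{3\gamma-1}\in\Big(\frac23,1\Big).
$$

**Theorem 1.1.** *Assume (1.2), (1.4), (1.5) and $p\ge p_*$. Then (1.1) has a unique global strong solution. The functions $\rho$, $1/\rho$, $u$, $\partial_xu$ are bounded on $[0,\infty)\times\mathbb R$, and*

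$$
\lim_{t\to\infty}\sup_{x\in\mathbb R}\big(|\rho-\rho^{\rm R}|+|u-u^{\rm R}|+|\partial_xu|\big)=0.\tag{1.6}
$$

The exponent $p_*$ comes from scaling. For $\sigma(e)=|e|^{p-1}e$ the equations are invariant under

$$
(\rho,u)\mapsto(\lambda^{p/\gamma}\rho,\ \lambda^{1-b}u)(\lambda t,\lambda^bx),\qquad b=1-\frac{p(\gamma-1)}{2\gamma},
$$

and the energy is multiplied by $\lambda^{p/p_*-1}$. Thus Theorem 1.1 covers the whole subcritical range and the critical case.

For $p<p_*$ the energy is supercritical, as it is for the three-dimensional Navier–Stokes equations. We show that the large time behavior can still be determined. A *weak solution* satisfies the equations and the initial condition in the sense of distributions, with $\rho\ge0$, $u\in L^{p+1}_{\rm loc}([0,\infty);W^{1,p+1}_{\rm loc})$, and bounded relative energy (the quantity $\mathcal E$ of Section 3).

**Theorem 1.2.** *Assume (1.2), (1.4), (1.5) and $0<p<p_*$. Then (1.1) has a global weak solution with the following properties.*

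(1) *There is $T_*<\infty$ such that*

$$
\sup_{t\ge T_*}\big(\|\rho\|_{L^\infty}+\|u\|_{W^{1,\infty}}+\|\partial_x\tau\|_{L^2}\big)<\infty.
$$

(2) *As $t\to\infty$, for every $\eta>0$,*

$$
\big\||u-u^{\rm R}|+|\tau+P(\rho^{\rm R})|+(\rho-\rho^{\rm R})_+\big\|_{L^\infty}\to0,\qquad\big|\{x\in\mathbb R:|\rho-\rho^{\rm R}|>\eta\}\big|\to0.
$$

(3) *If $\rho(t_1,\cdot)$ is bounded away from zero for one $t_1\ge T_*$, then (1.6) holds, with the essential supremum.*

*Moreover, any global strong solution satisfies (1.6).*

We do not decide whether singularities actually form when $p<p_*$, nor whether the weak solution is unique.

For the scalar conservation law, global stability of rarefaction waves is due to Il'in–Oleĭnik [7] for linear viscosity and to Matsumura–Nishihara [14] for $p$-Laplacian viscosity. Under (1.2) it was proved by Matsumura–Yoshida [15] for $p>3/7$ and by Yoshida [16] for $p>1/3$.

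For the system (1.1) with linear $\sigma$, Kanel' [8] treated large perturbations of a constant state. Matsumura–Nishihara treated rarefaction waves, first for small data [12] and then for large data with $1\le\gamma\le2$ [13]. These large data proofs use the fact that the Newtonian viscous force is a time derivative in mass coordinates, which controls $\partial_x\rho$. That structure is lost when $\sigma$ is nonlinear.

For compressible non-Newtonian fluids, strong solutions on the line are studied by Fang–Zang [3] and, with heat conduction and vacuum at infinity, by Fang–Wang–Zang [2]. For weak solutions see Li–Yang–Zhu [11], and Feireisl–Liao–Málek [5] for stresses that keep the divergence bounded. Dissipative solutions and their long time behavior are treated in [1], [4]. To our knowledge, convergence of large solutions toward a wave pattern was not known for (1.1) with nonlinear $\sigma$.

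Our proof controls the total stress and uses no bound on $\partial_x\rho$ that is uniform in time. The estimates of Section 5 adapt the functionals of Hoff [6] to nonlinear viscosity, and they suffice for $p>p_*$. The main new step is in Section 6. We average the stress in time along particle paths, a device going back to Kazhikhov–Shelukhin [9], and improve the resulting bound by an iteration over time scales. This bounds the pressure, in a subcritical norm, at every time at which certain maximal functions of the dissipation are bounded. Regularity for large time then follows along the lines of Leray's structure theorem [10].

Section 2 collects properties of the rarefaction wave and of $\sigma$. In Section 3 we pass to mass coordinates, state the a priori estimates, and derive Theorem 1.1 from them. The estimates are proved in Sections 4, 5 and 6. Theorem 1.2 is proved in Section 7.

**Some Notation.** The letters $C,c$ denote positive constants that may depend on $\gamma$, $\sigma$ and the data, but not on time or on the parameter $\varepsilon$ introduced below. We write $f\sim g$ for $cg\le f\le Cg$, and $\|\cdot\|_q$ for the $L^q(\mathbb R)$ norm. Throughout, $r:=p+1$.

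## 2. Preliminaries

We first replace the Riemann solution by a smooth one, in the manner of [12].

**Lemma 2.1.** *There is a smooth solution $(\bar\rho,\bar u)$ of the Euler equations, equal to $(\rho_\pm,u_\pm)$ for $\pm x\ge C(1+t)$, with the following properties.*

(1) *$\bar\rho\sim1$, $|\bar u|\le C$, and $|\partial_x\bar\rho|+|\partial_t\bar\rho|+|\partial_t\bar u|\le C\,\partial_x\bar u$.*

(2) *$\|\partial_x\bar u\|_1\le C$ and $\|\partial_x\bar u\|_\infty+\|\partial_x^2\bar u\|_1\le C(1+t)^{-1}$.*

(3) *$\|(\bar\rho-\rho^{\rm R},\bar u-u^{\rm R})\|_\infty\to0$ as $t\to\infty$.*

**Proof.** Across the $i$-th wave, $u$ and $\mathsf c$ are affine functions of the characteristic speed $w_i$, and $u$ increases with $w_i$. Let $w_i(t,x)$ solve the inviscid Burgers equation with smooth nondecreasing data $w_{i0}$ joining the two end values of that speed. Take $w_{i0}'$ unimodal, supported in $[-2,-1]$ for $i=1$ and in $[1,2]$ for $i=2$. The two simple waves never meet, so together they form an exact solution.

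Along characteristics $\partial_xw_i=w_{i0}'/(1+tw_{i0}')$. This is nonnegative, unimodal in $x$, and at most $C/(1+t)$, which gives (1) and (2). Finally, $w_i$ lies between two fixed translates of the centered wave, which gives (3). ∎

For Theorem 1.2 the estimates must survive the addition of a small Newtonian viscosity. Therefore, until the end of Section 6, $\sigma(e)$ stands for $\sigma(e)+\varepsilon e$. We allow $\varepsilon\in[0,1]$ if $p<1$, and take $\varepsilon=0$ otherwise. Put

$$
E=\sigma^{-1},\qquad W(e)=e\,\sigma(e),\qquad\Phi(e)=\int_0^e\sigma.
$$

Since $\sigma'(e)\sim\sigma(e)/e\sim\langle e\rangle^{p-1}+\varepsilon$, we have, for $z\ge0$ and $\delta>0$,

$$
\begin{gathered}
\Phi\sim W,\qquad|\sigma(\pm2z)|\sim\sigma(z),\qquad|E(\pm2z)|\sim E(z),\\
cz^p\le\sigma(z)\le Cz^{\max\{1,p\}}\ \ (z\ge1),\qquad z|e|\le\delta W(e)+C_\delta\,zE(z).
\end{gathered}\tag{2.1}
$$

Also, $|\sigma(e)|\sim|e|$ on bounded sets, and for $\bar e$ in a bounded set

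$$
(\sigma(e)-\sigma(\bar e))(e-\bar e)\sim W(e-\bar e).\tag{2.2}
$$

We use these facts without further comment.

## 3. Reformulation of the problem

Define the mass coordinate $\xi=\Xi(t,x)$ by $\partial_x\Xi=\rho$, $\partial_t\Xi=-\rho u$, $\Xi(0,0)=0$. Put $v=1/\rho$ and $e=\partial_xu$, so that $dx=v\,d\xi$ and $P=v^{-\gamma}$. A subscript $t$ denotes the time derivative at fixed $\xi$. Then (1.1) becomes

$$
v_t=u_\xi=ve,\qquad u_t=\tau_\xi,\qquad e=E(\tau+P).\tag{3.1}
$$

From $(ve)_t=\tau_{\xi\xi}$ and $P_t=-\gamma Pe$ we obtain

$$
a\,\tau_t-\tau_{\xi\xi}=a\,e\big(\gamma P-e\sigma'(e)\big),\qquad a:=\frac{v}{\sigma'(e)}.\tag{3.2}
$$

Let $\psi=u-\bar u$, $\bar P=P(\bar\rho)$, $K=1+2\sup\bar P$, and $P(\rho|\bar\rho)=P(\rho)-\bar P-P'(\bar\rho)(\rho-\bar\rho)$. We work with

$$
\begin{gathered}
\mathcal E=\int\Big(\frac{\rho\psi^2}{2}+\frac{P(\rho|\bar\rho)}{\gamma-1}\Big)dx,\qquad D=\int W(e)\,dx,\qquad D_\psi=\int W(\partial_x\psi)\,dx,\\
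A=\int\tau_\xi^2\,d\xi,\qquad X=1+D+\int_{P>K}P\,E(P)\,dx.
\end{gathered}
$$

We call a time interval $I$ *$B$-regular* if

$$
\sup_I\big(\|\tau\|_\infty+\|P\|_\infty+A+D\big)+\int_I\!\int v\,\tau_t^2\,d\xi\,dt\le B.
$$

On such an interval $e$ and $1/v$ are bounded, and the Sobolev inequality gives

$$
|\tau(t,\xi)-\tau(t',\xi')|\le C_B\big(|t-t'|^{1/4}+|\xi-\xi'|^{1/2}\big).\tag{3.3}
$$

**Theorem 3.1** (local existence)**.** *There is a unique strong solution on a maximal interval $[0,T^\sharp)$. If $T^\sharp<\infty$, then no interval $[T^\sharp-\delta,T^\sharp)$ is $B$-regular for any $B$.*

**Proof.** Fix a smooth $\hat v(\xi)>0$ equal to $1/\rho_\pm$ for $\pm\xi\ge1$, and put $\theta=\tau+\hat v^{-\gamma}$. Use the norm

$$
\|\theta\|_Z=\|\theta\|_{L^\infty(0,T;H^1)}+\|\theta_t\|_{L^2L^2}+\|\theta_{\xi\xi}\|_{L^2L^2},\qquad T\le1.
$$

Let $a\sim1$ be measurable. The linear equation $a\theta_t-\theta_{\xi\xi}=f$ is uniquely solvable, with $\|\theta\|_Z\le C(\|\theta(0)\|_{H^1}+\|f\|_{L^2L^2})$. The bound follows on multiplying by $\theta_t$, and solvability follows from the method of continuity.

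Given $\theta$ with the prescribed initial value, solve the ordinary differential equation $v_t=vE(\tau+P)$. Insert the result in $a$ and in the right-hand side of (3.2), and solve the linear equation. Functions vanishing at $t=0$ satisfy $\|\theta\|_{L^\infty(0,T;L^2\cap L^\infty)}\le CT^{1/4}\|\theta\|_Z$. Hence, for small $T$, this map preserves a ball of $Z$ and has Lipschitz constant at most $CT^{1/4}$. The same estimate gives uniqueness.

Setting $u=u(0)+\int_0^t\tau_\xi\,dt$ recovers (3.1). The derivative $v_\xi$ solves a linear ordinary differential equation and stays in $L^2$. The time $T$ depends only on bounds for $v$, $1/v$, $\|v-\hat v\|_2$ and $\|\theta\|_{H^1}$. These remain bounded on a bounded $B$-regular interval, which proves the last assertion. ∎

In the next theorem all time intervals are intersected with $[0,T^\sharp)$, and the constants do not depend on $T^\sharp$ or $\varepsilon$.

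**Theorem 3.2** (a priori estimates)**.**

(1) *We have $\mathcal E(t)+\int_0^tD_\psi\,dt\le C$ and $D\le C\big(D_\psi+(1+t)^{-1}\big)$.*

(2) *For each $\lambda\ge1$ there is $T_\lambda\in(0,1]$ with the following property. If $X(t_0)\le\lambda$ and $0<T\le T_\lambda$, then $X\le C\lambda$ on $[t_0,t_0+T]$, and $[t_0+T/2,t_0+T]$ is $B$-regular with $B=B(\lambda,T)$.*

(3) *If $t\ge2$, the interval $[t-1,t]$ is $B$-regular, and $\delta:=t^{-1}+\int_{t-1}^tD\le1$, then*

$$
\|\psi(t)\|_\infty+\|(\tau+\bar P)(t)\|_\infty\le C_B\,\delta^{1/56}.
$$

(4) *If $p\ge p_*$ and $\varepsilon=0$, then $X(t)\le C$.*

(5) *Let $p<1$ and $h_0:=T_{\lambda_0}$, where $\lambda_0$ bounds $X(0)$ for all $\varepsilon$. For each $\Lambda\ge1$ there is $\lambda(\Lambda)$ such that*

$$
\big|\{t\in[t_1,t_2]:X(t)>\lambda(\Lambda)\}\big|\le\frac C\Lambda\int_{t_1-h_0}^{t_2}D\,dt\qquad(h_0\le t_1<t_2).
$$

The following lemma converts convergence of the stress into convergence of the density.

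**Lemma 3.3.** *Let $(\rho,u)$ be a solution for which $\rho$, $u$, $\partial_xu$ and $\mathcal E$ are bounded for $t\ge T_*$, and $\|\tau+\bar P\|_\infty\to0$. Then $\|(\rho-\bar\rho)_+\|_\infty\to0$, and $\rho-\bar\rho\to0$ in measure on $\mathbb R$. If $\rho(t_1,\cdot)\ge c>0$ for some $t_1\ge T_*$, then $\|\rho-\bar\rho\|_\infty+\|\partial_xu\|_\infty\to0$.*

**Proof.** Since $u$ is Lipschitz in $x$, the density satisfies $\dot\rho=-\rho e$ along almost every trajectory. Here $\sigma(e)=(\tau+\bar P)+(P-\bar P)$. Fix $\eta\in(0,1)$. There are $c_\eta>0$ and $T_\eta$ such that, for $t\ge T_\eta$,

$$
e\ge2c_\eta\ \text{ on }\{\rho>(1+\eta)\bar\rho\},\qquad e\le-2c_\eta\ \text{ on }\{\rho<(1-\eta)\bar\rho\},
$$

and $\log\bar\rho$ changes at a rate at most $c_\eta$ along trajectories.

So no trajectory enters either set. Inside the first set $\rho/\bar\rho$ decreases exponentially, and inside the second it increases exponentially. The first set is therefore empty after a finite time.

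The second set has finite measure because $\mathcal E$ is bounded, and this measure decays like $\exp(-2c_\eta t)$. A positive lower bound for $\rho$ at time $t_1$ persists on bounded time intervals. In that case the second set also becomes empty. ∎

**Proof of Theorem 1.1.** Take $\varepsilon=0$. By (4) and (2) of Theorem 3.2, a finite $T^\sharp$ would be preceded by a $B$-regular interval. Hence $T^\sharp=\infty$ by Theorem 3.1.

For the same reason, all intervals $[t-1,t]$ with $t\ge2$ are $B$-regular with one $B$. By (1), $\int_{t-1}^tD\to0$. Then (3) gives $\|\psi\|_\infty+\|\tau+\bar P\|_\infty\to0$. Lemmas 3.3 and 2.1 yield (1.6), and the uniform bounds follow. ∎

## 4. A priori estimates I

We prove Theorem 3.2 (1). The next inequality plays the role of Lemma 4.2 in [15], and it needs no lower bound on the density.

**Lemma 4.1.** *If $b:=\|\psi\|_\infty>0$, then*

$$
D_\psi\ge c\,b\,\sigma\Big(\frac{b\min\{1,b^2\}}{\mathcal E}\Big).
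$$

**Proof.** Choose an interval, of length $\ell$, on which $|\psi|\ge b/2$, with $|\psi|=b$ at one end and $|\psi|=b/2$ at the other. Jensen's inequality for $\Phi$ gives $D_\psi\ge cb\,\sigma(b/\ell)$.

At each point of this interval, either $\rho\ge\bar\rho/2$ and $\rho\psi^2\ge cb^2$, or $P(\rho|\bar\rho)\ge c$. Hence $\ell\le C\mathcal E/\min\{1,b^2\}$. ∎

**Proof of Theorem 3.2 (1).** Since $(\bar\rho,\bar u)$ solves the Euler equations, the relative energy identity reads

$$
\mathcal E'+\int\partial_x\bar u\,\big(\rho\psi^2+P(\rho|\bar\rho)\big)dx+\int\big(\sigma(\partial_xu)-\sigma(\partial_x\bar u)\big)\partial_x\psi\,dx=\int\psi\,\partial_x\sigma(\partial_x\bar u)\,dx.
$$

By Lemma 2.1 and (2.2),

$$
\mathcal E'+2cD_\psi\le\frac{Cb}{1+t}.
$$

If the right-hand side exceeds $cD_\psi$, Lemma 4.1 gives $b\min\{1,b^2\}\le C\mathcal E/(1+t)$. Hence $b\le C(1+\mathcal E)(1+t)^{-1/3}$. In all cases, therefore,

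$$
\mathcal E'+cD_\psi\le C(1+\mathcal E)(1+t)^{-4/3},
$$

and the Gronwall inequality applies. The comparison of $D$ with $D_\psi$ follows from $\|\partial_x\bar u\|_2^2\le C/(1+t)$. ∎

In the same way $D_\psi\le C(D+(1+t)^{-1})$. We record the consequences

$$
\int_t^{t+1}\!D\le C,\qquad\|\psi\|_\infty\le C(1+D)^{1/r},\qquad\int_{P>K}P\,dx+\int_{P\le K}(P-\bar P)^2dx\le C.\tag{4.1}
$$

The second follows from Lemma 4.1. Also, since $|\{\rho<\bar\rho/2\}|\le C$, an $x$-interval of mass $L\ge1$ has length at most $CL$.

## 5. A priori estimates II

In this section we estimate the stress. Put

$$
N=\max\{\|\tau\|_\infty,\,4K\},\qquad\beta=p\Big(3-\frac1\gamma\Big)=\frac{2p}{p_*}.
$$

**Proposition 5.1.** *There is an absolutely continuous function $\mathcal X\ge1$ with $\mathcal X\sim X$ such that*

$$
\mathcal X'+A\le C\,E(N)\,X.\tag{5.1}
$$

*Moreover,*

$$
E(N)^{1+\beta}\le CXA\quad\text{whenever }N>4K.\tag{5.2}
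$$

*Consequently,*

$$
\mathcal X'+\tfrac12A\le CX^{1+2/\beta}.\tag{5.3}
$$

**Proof.** By (3.1),

$$
\tau u_{\xi t}=\big[v(\Phi(e)-Pe)\big]_t+v\big[e(W(e)-\Phi(e))-\gamma Pe^2\big].
$$

Integrate over $|\xi|\le L$, use $u_t=\tau_\xi\in L^2_tH^1_\xi$, and let $L\to\infty$. This gives

$$
\frac{d}{dt}\int\big(\Phi(e)-Pe\big)dx+A=\int\big[\gamma Pe^2-e(W-\Phi)\big]dx.\tag{5.4}
$$

Here $\int Pe\,dx$ is an improper integral, equal to

$$
\int(P-\bar P)e\,dx+\int\bar P\,\partial_x\bar u\,dx-\int\psi\,\partial_x\bar P\,dx.
$$

Let $J(P)=\int_K^PE(z)\,dz$ for $P>K$, and $J(P)=0$ otherwise. By (4.1), $1+\int J\,dx\sim1+\int_{P>K}PE(P)\,dx$. By (2.1) and (4.1), for every $\delta>0$,

$$
\Big|\int Pe\,dx\Big|\le\delta D+C_\delta\Big(1+\int J\,dx\Big).
$$

Hence, for $C_1$ large and then $C_2$ large,

$$
\mathcal X:=\int(\Phi(e)-Pe)\,dx+C_1\int J(P)\,dx+C_2\sim X.
$$

Furthermore,

$$
\frac d{dt}\int J(P)\,dx=-\int_{P>K}e\,\big(\gamma PE(P)-J(P)\big)dx,\tag{5.5}
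$$

and the last bracket lies between $(\gamma-1)PE(P)$ and $\gamma PE(P)$.

On $\{P>2N\}$ we have $\sigma(e)=\tau+P\sim P$, so $e\sim E(P)>0$. There the integrand on the right of (5.4) is at most $Ce\,PE(P)$. It is absorbed by (5.5) if $C_1$ is large.

On $\{P\le2N\}$ we have $|e|\le CE(N)$. Use $e^2\le C(1+|e|)W(e)$ where $P\le K$, and $P|e|\le C(W(e)+PE(P))$ where $P>K$. Then this region contributes at most $CE(N)X$ to (5.4) and (5.5). This proves (5.1).

If $N>4K$, then $|\tau|\ge N/2$ on a $\xi$-interval of length $N^2/(4A)$. At each point of this interval one of two things happens.

- If $P\ge N/4$, then $vPE(P)=P^{1-1/\gamma}E(P)\ge cN^{1-1/\gamma}E(N)$.
- If $P<N/4$, then $|\sigma(e)|\ge N/4$ and $v\ge N^{-1/\gamma}$, so $vW(e)\ge cN^{1-1/\gamma}E(N)$.

Integration in $\xi$ gives $N^{3-1/\gamma}E(N)\le CXA$. Since $N\ge cE(N)^p$, this proves (5.2). The Young inequality now gives (5.3). ∎

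**Proof of Theorem 3.2 (2).** By (5.3) there is $T_\lambda$ such that $X\le C\lambda$ on $[t_0,t_0+T_\lambda]$ and $\int A\,dt\le C_\lambda$ there. In the rest of this proof, constants depend on $\lambda$ and $T$. By (5.2),

$$
E(N)^{1+\beta}\le C(1+A),\qquad\int_{t_0}^{t_0+T}E(N)\,dt\le C.\tag{5.6}
$$

With $q=\max\{1,p\}$, we have along each particle

$$
(\log P)_t=-\gamma E(\tau+P)\le-cP^{1/q}+CE(N).
$$

So $\tilde P=P\exp(-C\int_{t_0}^tE(N))$ satisfies $(\log\tilde P)_t\le-c\tilde P^{1/q}$. This gives $P\le C(t-t_0)^{-q}$, whatever the value of $P$ at time $t_0$.

For $t\ge t_0+T/4$ we therefore have $P\le C$ and $|e|\le CE(N)$. Multiply (3.2) by $\tau_t$. Using $e\sigma'(e)\sim\sigma(e)$ and $|e/\sigma(e)|\le C\langle e\rangle$, we get

$$
A'+\int a\tau_t^2\,d\xi\le\int ae^2(\gamma P-e\sigma')^2d\xi\le C\int(1+e^2)W(e)\,dx\le C(1+A)^2.
$$

Thus $(\log(1+A))'\le C(1+A)$, and the right-hand side is integrable. Start from a time in $[t_0+T/4,t_0+T/2]$ at which $A\le C$. We find that $A$ is bounded on $[t_0+T/2,t_0+T]$. By (5.6), $N$ and $e$ are bounded there too. Hence $a\sim v$, and the bound on $\iint v\tau_t^2$ follows. ∎

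**Proof of Theorem 3.2 (3).** Constants here depend on $B$. Since $\sigma'(e)e_t=\tau_t-\gamma Pe$,

$$
\Big|\frac d{dt}\int\Phi(e)\,dx\Big|\le CD+CD^{1/2}\Big(\int v\tau_t^2\,d\xi\Big)^{1/2}.
$$

Therefore $D+D_\psi\le C\delta^{1/2}$ on all of $[t-1,t]$. Lemma 4.1 then gives $\|\psi\|_\infty\le C\delta^{1/8}$ there.

The function $F=\tau+\bar P=\sigma(e)-(P-\bar P)$ satisfies $\int F^2d\xi\le C$. So every $\xi$-interval of length $L\ge1$ contains a point where $|F(t,\cdot)|\le CL^{-1/2}$. On that interval $\bar P$ varies by at most $CL/t$.

For $h\le1$, the mean of $\tau$ over $[t-h,t]$ differs from $\tau(t)$ by at most $Ch^{1/4}$, by (3.3). The $\xi$-derivative of this mean is $(u(t)-u(t-h))/h$, which is bounded by $C\delta^{1/8}/h$. Hence

$$
\|F(t)\|_\infty\le C\big(L^{-1/2}+h^{1/4}+L\delta^{1/8}/h\big).
$$

Take $L=\delta^{-1/28}$ and $h=L^{-2}$. ∎

**Proof of Theorem 3.2 (4) for $p>p_*$.** Now $\beta>2$. On $\{P>2N\}$ we have $PE(P)\le CW(e)$. Together with (4.1), this gives $X\le C(D+E(N))$.

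If $N=4K$ or $E(N)\le D$, then $X\le C(1+D)$. In that case (5.3) gives $\mathcal X'+X^2\le C(1+D)X$.

Otherwise $X\le CE(N)$, and (5.2) gives $A\ge cE(N)^\beta$. Then (5.1) yields

$$
\mathcal X'+X^2\le CE(N)^2-cE(N)^\beta\le C.
$$

In both cases $(\log\mathcal X)'+c\log\mathcal X\le C(1+D)$. By (4.1), $\mathcal X$ is bounded. ∎

## 6. A priori estimates III

In this section $p<1$. We prove Theorem 3.2 (5) and the critical case of (4). The energy estimate controls the time integral of $D$, but not that of the pressure term in $X$. We bound that term by maximal functions of the dissipation.

For a function $f\ge0$ of time and $t\ge h_0$, let

$$
f^*(t)=\sup_{0<h\le h_0}\frac1h\int_{t-h}^tf.
$$

For $q\in\{r,2\}$ put $f_q=v^{1/q}(|e|-1)_+$, and define

$$
\Gamma_1=D+\int\big[(f_r^*)^r+\varepsilon(f_2^*)^2\big]d\xi,\qquad\Gamma=\Gamma_1+D^*.
$$

Since $f_r^r+\varepsilon f_2^2\le CvW(e)$, the Hardy–Littlewood theorem gives

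$$
\int_{t_1}^{t_2}\Gamma_1\,dt+\Lambda\,\big|\{t\in[t_1,t_2]:\Gamma>\Lambda\}\big|\le C\int_{t_1-h_0}^{t_2}D\,dt.\tag{6.1}
$$

Theorem 3.2 (5) thus follows from the first assertion of the next proposition.

**Proposition 6.1.** *Let $t_0\ge h_0$ and $\Lambda\ge1$. If $\Gamma(t_0)\le\Lambda$, then $X(t_0)\le\lambda(\Lambda)$. If $p\ge p_*$, then $X(t_0)\le C(1+\Gamma_1(t_0))$.*

**Proof.** Measures and lengths of sets of particles refer to the variable $x$ at time $t_0$, unless another time is specified. Put $s(z)=z^p+\varepsilon z$. This function is concave, and $|\sigma(e)|\le Cs(|e|)$.

Fix $0\le\zeta\in C_c^\infty(0,1)$ with integral one. For $h\le h_0$ put

$$
g^h(\xi)=\int\frac1h\,\zeta\Big(\frac{t_0-t}h\Big)g(t,\xi)\,dt,\qquad M(h)=\sup_\xi|\tau^h(\xi)|.
$$

Since $\tau_\xi=u_t$,

$$
\partial_\xi\tau^h=\int\frac1{h^2}\,\zeta'\Big(\frac{t_0-t}h\Big)u(t,\xi)\,dt.\tag{6.2}
$$

*Step 1. A time scale for each particle.* Let $k_0=2/h_0$, and define

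$$
k(\xi)=k_0+3\min_{q\in\{r,2\}}\big(v^{-1/q}f_q^*\big)(t_0,\xi).
$$

Then

$$
\int\big[(k-k_0)^r+\varepsilon(k-k_0)^2\big]dx\le C\,\Gamma_1(t_0).\tag{6.3}
$$

As long as $h\le h_0$ and $\int_{t_0-h}^{t_0}|e|\,dt\le1$, we have $v\ge v(t_0)/3$ on $[t_0-h,t_0]$. The mean of $|e|$ over this interval is then less than $k$. By continuity in $h$,

$$
\frac1h\int_{t_0-h}^{t_0}|e|\,dt\le k\qquad(0<h\le1/k).
$$

Let $\kappa\ge k(\xi)$. On $[t_0-1/\kappa,t_0]$ the pressure of the particle $\xi$ varies by a bounded factor. By Jensen's inequality, $|\sigma(e)|^h\le Cs(\kappa)$ for $h\le1/\kappa$. Average the identity $P=\sigma(e)-\tau$, first with $h=1/\kappa$ and then with any smaller $h$. This gives

$$
P(t_0,\xi)+|\tau^h(\xi)|\le C\big(s(\kappa)+M(1/\kappa)\big)\qquad(\kappa\ge k(\xi),\ h\le1/\kappa).\tag{6.4}
$$

*Step 2. A first bound for $M$.* Fix $h\le h_0$, and consider a particle with $\int_{t_0-h}^{t_0}|e|\,dt>2$. Shorten the interval until this integral equals $2$. On the shorter interval $v\sim v(t_0)$, and the integral of $(|e|-1)_+$ is at least $1$. The Hölder inequality gives

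$$
v(t_0,\xi)\le Ch^p\int_{t_0-h}^{t_0}vW(e)\,dt.
$$

By (4.1), these particles occupy a set of measure at most $Ch^p$. The same bound holds for the set $\{P(t_0)>K+h^{-p}\}$.

So within distance $Ch^p$ of any particle $\xi$ there is a particle $\xi_1$ outside both sets. It satisfies $|\tau^h(\xi_1)|\le Cs(1/h)$. By (4.1), the mass $m$ between $\xi$ and $\xi_1$ is at most $Ch^{p(1-1/\gamma)}$. By (6.2) and the bound on $\mathcal E$,

$$
|\tau^h(\xi)-\tau^h(\xi_1)|\le Cm^{1/2}/h.
$$

We have proved

$$
M(1/\kappa)\le C\mu_\alpha(\kappa)\quad(\kappa\ge k_0),\qquad\mu_\alpha(\kappa):=s(\kappa)+\kappa^\alpha,\tag{6.5}
$$

with $\alpha=\alpha_0:=1-p(\gamma-1)/(2\gamma)$. The constant does not depend on $\Gamma$. Note that $\alpha_0\le p$ exactly when $p\ge p_*$.

*Step 3. Improving the exponent.* Let $\Gamma(t_0)\le\Lambda$; constants now depend on $\Lambda$. We show that (6.5) for some $\alpha\in(0,1]$ implies (6.5) for $\alpha/(1+2p)$.

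Let $\kappa\ge2k_0$. By (6.3), $|\{k>\kappa\}|<R:=C\kappa^{-r}$. Given $\xi$, we can thus find $\xi_1<\xi<\xi_2$ with $k(\xi_i)\le\kappa$, inside the interval $Q$ of length $2R$ centered at the particle $\xi$. By (6.4),

$$
|\tau^h(\xi_i)|\le C\mu_\alpha(\kappa)\qquad(h\le1/\kappa,\ i=1,2).
$$

By (6.4) again, $\rho(t_0)\le1+P(t_0)\le C\mu_\alpha(k)$. By (6.3), the mean of $k$ over $Q$ is at most $C\kappa$. Since $\mu_\alpha$ is concave,

$$
m:=\xi_2-\xi_1\le\int_Q\rho\,dx\le C\kappa^{-r}\mu_\alpha(\kappa).
$$

Let $\ell(t)=\int_{\xi_1}^{\xi_2}v\,d\xi$ be the distance between the two particles at time $t$. Both $|\ell'|$ and the oscillation of $u(t,\cdot)$ on $[\xi_1,\xi_2]$ are bounded by

$$
\int_{\xi_1}^{\xi_2}v|e|\,d\xi\le\ell+C\ell^{p/r}D^{1/r}.
$$

Hence $|(\ell^{1/r})'|\le\ell^{1/r}+CD^{1/r}$. Since $\ell(t_0)\le2R$ and $D^*(t_0)\le\Lambda$, we get $\ell\le C\kappa^{-r}$ on $[t_0-1/\kappa,t_0]$.

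For $h\le1/\kappa$, the mean over $[t_0-h,t_0]$ of the oscillation of $u$ is therefore at most $C\kappa^{-p}$. By (6.2), the oscillation of $\partial_\xi\tau^h$ on $[\xi_1,\xi_2]$ is at most $C\kappa^{-p}/h$. So $\tau^h$ differs from its linear interpolant on $[\xi_1,\xi_2]$ by at most $Cm\kappa^{-p}/h$. Since $\xi$ was arbitrary,

$$
M(h)\le C\mu_\alpha(\kappa)\Big(1+\frac{\kappa^{-(1+2p)}}h\Big)\qquad(h\le1/\kappa).
$$

The choice $h=\kappa^{-(1+2p)}$ gives (6.5) with exponent $\alpha/(1+2p)$, for arguments at least $(2k_0)^{1+2p}$. The remaining bounded range is covered by Step 2.

*Step 4. Conclusion.* After finitely many applications of Step 3 we reach $\alpha\le p$. If $p\ge p_*$, no application is needed. Then (6.4) gives $P(t_0)\le Cs(k)$, and hence

$$
PE(P)\le C(k^r+\varepsilon k^2).
$$

Integrate over $\{P>K\}$, which has bounded measure, and use (6.3). This gives $X(t_0)\le C(1+\Gamma_1(t_0))$. The constant depends on $\Lambda$ only if Step 3 was used. ∎

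**Proof of Theorem 3.2 (4) for $p=p_*$.** On $[0,h_0]$ the function $X$ is bounded, by part (2). Proposition 6.1, (6.1) and (4.1) then give $\int_t^{t+1}X\le C$. Since $\beta=2$, (5.3) gives $(\log\mathcal X)'\le CX$. Thus $\mathcal X(t)\le C\mathcal X(t')$ for $t-h_0\le t'\le t$. Averaging in $t'$ bounds $\mathcal X(t)$. This completes the proof of Theorem 3.2. ∎

## 7. Passage to the limit

We prove Theorem 1.2. Now $\sigma$ again denotes the given stress, with $p<p_*$, and $E=\sigma^{-1}$.

The stress $\sigma_n(e)=\sigma(e)+e/n$ satisfies (1.2) with exponent $1>p_*$. Theorem 1.1 gives a global strong solution $(\rho_n,u_n)$ for $\sigma_n$ with the data $(\rho_0,u_0)$. Parts (1), (2), (3) and (5) of Theorem 3.2 hold for these solutions uniformly in $n$. We pass to subsequences without changing notation.

Let $\mathcal R$ be the union of the open time intervals that are, for some $B$, $B$-regular for all large $n$.

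**Lemma 7.1.** *Along a subsequence, $\mathcal R$ has full measure in $(0,\infty)$, and*

$$
\omega(t):=\limsup_n\int_{t-3}^tD_n\,dt\to0\qquad(t\to\infty).
$$

*Moreover, there are $T_*$ and $B$ such that, for each $t\ge T_*$, the interval $[t-1,t]$ is $B$-regular for all large $n$.*

**Proof.** Theorem 3.2 (2) with $t_0=0$ gives $(0,h_0)\subset\mathcal R$.

For each integer $j\ge2$, Theorem 3.2 (5) gives $\lambda_j$ such that $X_n\le\lambda_j$ on $[h_0,j]$ outside a set of measure $1/j$. Put $T=\min\{1/j,T_{\lambda_j}\}$, and take a grid of intervals of length $T/4$. The grid intervals containing a time of $[h_0,j]$ with $X_n\le\lambda_j$ cover $[h_0,j]$ up to measure $1/j$. Their translates by $3T/4$ are $B(\lambda_j,T)$-regular.

There are only finitely many possible families of such intervals. By a diagonal argument we may assume that, for each $j$, the family is independent of $n$ for large $n$. Hence $\mathcal R$ has full measure.

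By Theorem 3.2 (1), we may assume that $D_{\psi,n}\,dt$ converges weakly-$*$ to a finite measure on $[0,\infty)$. This gives $\omega(t)\to0$.

Now take $\lambda=\lambda(1)$ and $T=T_\lambda$. Let $t$ be large, and then $n$ large. By Theorem 3.2 (5), the set $\{X_n>\lambda\}\cap[t-2,t]$ has measure less than $T/8$. So $[t-1,t]$ is covered by a bounded number of the regular intervals given by Theorem 3.2 (2). ∎

By (3.3) we may assume that $\tau_n\to\tau$ locally uniformly on $\mathcal R\times\mathbb R$, in the variables $(t,\xi)$. It remains to show that the singular times create no oscillations of the density. Write $W_n(e)=e\sigma_n(e)$.

**Lemma 7.2.** *Let $T>0$, let $I_j$ be intervals shrinking to a point $\xi_0$, and let $n_j\to\infty$. Write $v_j=v_{n_j}$ and $e_j=e_{n_j}$, and assume*

$$
\frac1{|I_j|}\int_{I_j}\int_0^Tv_jW_{n_j}(e_j)\,dt\,d\xi\le C.\tag{7.1}
$$

*Then, along a subsequence, there is a function $V$, positive on $\mathcal R\cap(0,T)$, such that*

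$$
\frac1{|I_j|}\int_{I_j}|v_j(t,\xi)-V(t)|\,d\xi\to0\qquad(t\in\mathcal R\cap(0,T)).
$$

**Proof.** Choose $\xi_j\in I_j$ at which the inner integral in (7.1) is at most $C$. Since

$$
|(v_j^{1/r})_t|\le v_j^{1/r}+C\big(v_jW_{n_j}(e_j)\big)^{1/r},
$$

the functions $v_j(\cdot,\xi_j)^{1/r}$ are bounded in $W^{1,r}(0,T)$. Along a subsequence, $v_j(\cdot,\xi_j)\to V$ uniformly. On $\mathcal R$ we have $V>0$ and

$$
V'=Ve_*,\qquad e_*:=E\big(\tau(t,\xi_0)+V^{-\gamma}\big).
$$

Since $V^{1/r}\in W^{1,r}(0,T)$, we also have $\int_0^TV|e_*|^r\,dt<\infty$.

The same argument, with the Hölder inequality, shows that the mean of $v_j$ over $I_j$ is bounded. It also shows that the mean of $v_j|e_j|$ is bounded in $L^r(0,T)$. So the means of $|v_j-V|$ converge uniformly, along a subsequence, to some $w\in W^{1,r}(0,T)$. By continuity of the initial density, $w(0)=0$. We must show that $w=0$ on $\mathcal R$.

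We have $E'(z)\sim\langle E(z)\rangle^{1-p}\sim\langle z\rangle^{1/p-1}$. The mean of $\langle\cdot\rangle^{1/p-1}$ over an interval is at least a fixed multiple of its value at either end. Hence

$$
|E(z')-E(z)|\ge c\,\langle E(z)\rangle^{1-p}\,|z'-z|\qquad(z,z'\in\mathbb R).
$$

Put $y=v_j/V$, so that $y_t=y(e_j-e_*)$. On compact subintervals of $\mathcal R$,

$$
e_j=E\big(\tau(t,\xi_0)+v_j^{-\gamma}\big)+o(1)
$$

uniformly on $I_j$. Since $y\,|y^{-\gamma}-1|\ge|y-1|$, it follows that

$$
|y-1|_t\le-c\,G\,|y-1|+o(1)\,y,\qquad G:=V^{-\gamma}\langle e_*\rangle^{1-p}.
$$

Average over $I_j$ and let $j\to\infty$. We obtain $(w/V)'\le-cG\,w/V$ almost everywhere. The function $w/V$ is locally absolutely continuous on $\{V>0\}$, so this inequality can be integrated on each component of that set.

On the component containing $0$ we get $w=0$. Any other component has a left endpoint $t_1$ with $V(t_1)=0$. For $t_1<t'<t$ in that component, the Schwarz inequality and the boundedness of $V$ give

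$$
\log^2\frac{V(t)}{V(t')}\le\int_{t'}^tV|e_*|^{1+p}\int_{t'}^tV^{-1}|e_*|^{1-p}\le C\int_{t'}^tG.
$$

Therefore

$$
\frac{w(t)}{V(t)}\le\frac{C}{V(t')}\exp\Big(-c\log^2\frac{V(t)}{V(t')}\Big).
$$

The right-hand side tends to zero as $t'\downarrow t_1$. Thus $w=0$ on $\{V>0\}$. ∎

**Proof of Theorem 1.2.** The energy estimate bounds $\rho_n^\gamma$ and $\rho_nu_n^2$ in $L^\infty_tL^1_{\rm loc}$. Since $\sigma_n^2\le CW_n$, it also bounds $\sigma_n(e_n)$ in $L^2((0,T)\times\mathbb R)$ for every $T$.

By the equations and the Arzelà–Ascoli theorem, we may assume that the mass coordinates $\Xi_n$ converge locally uniformly to some $\Xi$. We may also assume that, for every $t$, $\rho_n(t)\rightharpoonup\rho(t)=\partial_x\Xi(t)$ and $(\rho_nu_n)(t)$ converges weakly in $L^1_{\rm loc}$. Finally, for each integer $T$, we may assume that

$$
\Big(\int_0^Tv_nW_n(e_n)\,dt\Big)d\xi\ \overset{*}{\rightharpoonup}\ \nu_T,
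$$

where $\nu_T$ is a finite measure on $\mathbb R$.

*Strong convergence of the density.* Fix $t\in\mathcal R$ and an integer $T>t$. The functions $\rho_n(t)$ are uniformly bounded. Let $\mathsf m_x$ be the Young measure generated by any subsequence of them. Where $\rho(t,x)=0$, it is the Dirac mass at $0$.

The map $\Xi(t,\cdot)$ sends $\rho\,dx$ to $d\xi$. So for almost every $x_0$ with $\rho(t,x_0)>0$, the measure $\nu_T$ has finite density at $\xi_0=\Xi(t,x_0)$. We may also assume that $x_0$ is a Lebesgue point of $x\mapsto\mathsf m_x$.

Let $Q_j$ and $I_j$ be the intervals centered at $x_0$ and $\xi_0$, with radii $1/j$ and $C/j$ respectively, where $C$ is large. Choose $n_j$ in the subsequence so large that:

- $\Xi_{n_j}(t,Q_j)\subset I_j$;
- (7.1) holds;
- the distribution of $\rho_{n_j}(t)$ on $Q_j$ converges to $\mathsf m_{x_0}$.

By Lemma 7.2, along a subsequence,

$$
\frac1{|Q_j|}\int_{Q_j}|1-V(t)\rho_{n_j}|\,dx\le\frac C{|I_j|}\int_{I_j}|v_{n_j}-V(t)|\,d\xi\to0.
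$$

Thus $\mathsf m_{x_0}$ is a Dirac mass. We conclude that $\rho_n(t)\to\rho(t)$ in $L^1_{\rm loc}$ for every $t\in\mathcal R$.

*The limit equations.* For $t\in\mathcal R$, the stress $\tau_n(t,\Xi_n(t,x))$ converges locally uniformly in $x$. Hence $\partial_xu_n=\sigma_n^{-1}(\tau_n+P(\rho_n))$ converges boundedly and in $L^1_{\rm loc}$.

The functions $u_n(t)$ are bounded and equi-Lipschitz. The limit of $\rho_nu_n$ fixes the additive constant in any limit of $u_n(t)$, because $\rho(t)\not\equiv0$. So $u_n(t)\to u(t)$ locally uniformly, and the limit stress equals $\sigma(\partial_xu)-P(\rho)$.

Each term in the equations thus converges in $L^1_{\rm loc}(\mathbb R)$ for almost every $t$. The bounds listed at the beginning of the proof make the local $L^1$ norms of these terms equi-integrable in time. Hence $(\rho,u)$ satisfies the equations and the initial condition. Fatou's lemma and (4.1) give the bound on $\mathcal E$ and the required integrability of $u$.

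*Large time behavior.* Assertion (1) follows from Lemma 7.1, (4.1), and $\int|\partial_x\tau_n|^2dx\le\|\rho_n\|_\infty A_n$. For large $t$, Theorem 3.2 (3) passes to the limit and gives

$$
\|(u-\bar u)(t)\|_\infty+\|(\tau+\bar P)(t)\|_\infty\le C\big(t^{-1}+\omega(t)\big)^{1/56}\to0.
$$

Lemmas 3.3 and 2.1 now give assertions (2) and (3).

Finally, suppose a global strong solution exists. The large time part of the proof of Lemma 7.1 applies to this single solution, with $\varepsilon=0$. Its density has a positive lower bound at each time. So Theorem 3.2 (3) and Lemma 3.3 give (1.6). ∎
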